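\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[MHD equations with only vertical dissipation]
{A short proof of stability and sharp decay for 3D MHD equations
with only vertical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{3D MHD equations; Partial dissipation; Stability;
Decay estimates; Fourier splitting}

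\begin{abstract}
We study the 3D incompressible MHD equations near a constant magnetic field,
with viscosity in one direction and magnetic diffusion in two.
Lai--Wu--Zhang--Zhao proved that this equilibrium is stable in $H^3$ and
obtained sharp decay rates by spectral analysis. We give a short,
self-contained proof of their theorems. The decay is derived from a pointwise
bound at low frequencies and an energy estimate for the highest derivatives,
without any estimate of the kernel functions. One bootstrap norm covers the
$H^m$ framework for every $m\ge3$, and several of the known rates are improved.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field can stabilize a conducting fluid whose viscosity is too weak
to do so alone. A model case is the incompressible magnetohydrodynamic (MHD)
system on $\R^3$ with viscosity $\mu>0$ in the direction $x_3$ and magnetic
diffusivity $\eta>0$ in the directions $x_2,x_3$. Writing the velocity as $u$
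and the magnetic field as $B=e_2+b$, where $e_2=(0,1,0)$, one obtains
\begin{equation}\label{MHD}
\begin{cases}
\p_tu+u\cdot\na u+\na p=\mu\p_3^2u+\p_2b+b\cdot\na b,\\
\p_tb+u\cdot\na b=\eta(\p_2^2+\p_3^2)b+\p_2u+b\cdot\na u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}

The mathematical study of this stabilizing effect goes back to
Bardos--Sulem--Sulem \cite{BSS} for ideal MHD. Wu--Zhu \cite{WZ} treated a 3D
system with two-directional viscosity and one-directional magnetic diffusion.
For \eqref{MHD}, up to a relabeling of the axes, Lin--Wu--Zhu proved stability
in $H^4$ \cite{LWZ1}, and then stability and decay in $H^3$ for data with
additional integrability \cite{LWZ2}. Lai--Wu--Zhang--Zhao \cite{LWZZ} removed
the additional assumption from the stability theorem and, as their main result,
obtained sharp decay rates. The purpose of this paper is to give a simpler
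proof of the results of \cite{LWZZ}.

We use the notation
\[
w=(u,b),\quad w_0=(u_0,b_0),\quad w_1=(u_1,b_1),\quad
x_\nu=(x_2,x_3),\quad \na_\nu=(\p_2,\p_3),
\]
and $\Delta_\nu=\p_2^2+\p_3^2$. The norm and inner product of $L^2(\R^3)$ are
$\|\cdot\|$ and $\ip{\cdot}{\cdot}$. In $L^2_{x_1}L^1_{x_\nu}$ the $L^1$ norm
is taken first. All constants, including those implicit in $\lesssim$ and
$O(\cdot)$, depend only on $\mu$, $\eta$ and the integer $m$ below. Initial
data are always divergence-free, and uniqueness is meant in
$L^\infty_{\rm loc}([0,\infty);H^3)$.

The first result is the stability theorem.

\begin{thm}\label{thm1}
There are $\ep_0,C>0$ such that, if $\|w_0\|_{H^3}\le\ep\le\ep_0$, then
\eqref{MHD} has a unique global solution, and
\begin{equation}\label{stab}
\sup_{t\ge0}\|w(t)\|_{H^3}^2+\int_0^\infty
\big(\|(\p_3u,\na_\nu b)\|_{H^3}^2+\|\p_2u\|_{H^2}^2\big)\,dt\le C\ep^2 .
\end{equation}
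\end{thm}

\begin{re}
This is \cite[Theorem 1.1]{LWZZ}. The factor $C$ is not displayed there. It is
needed, since $\|w_0\|_{H^3}$ may equal $\ep$, and the proof there also
produces it.
\end{re}

The main result describes the large-time behavior.

\begin{thm}\label{thm2}
Let $m\ge3$ be an integer. There are $\ep_0,C>0$ such that, if
\begin{equation}\label{data}
\|w_0\|_{H^m}+\|w_0\|_{L^1}
+\sum_{k=0}^{m-1}\|\p_1^kw_0\|_{L^2_{x_1}L^1_{x_\nu}}\le\ep\le\ep_0,
\end{equation}
then \eqref{MHD} has a unique global solution, $\|w(t)\|_{H^m}\le C\ep$, and
\begin{align}
\|\p_1^k\na_\nu^jw(t)\|&\le C\ep(1+t)^{-\frac12-\frac j2},
 && k\le m-2,\quad k+j\le m,\label{d1}\\
\|\p_1^{m-1}\na_\nu^jw(t)\|&\le C\ep(1+t)^{-\frac38-\frac j2},
 && j=0,1,\label{d2}\\
\|\na_\nu^jw_1(t)\|&\le C\ep(1+t)^{-\frac34-\frac j2},
 && j\le m.\label{d3}
\end{align}
\end{thm}

\begin{re}
The rates \eqref{d1} and \eqref{d3} are those of the 2D and the 3D heat
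equation. The case $m=3$ contains \cite[Theorem 1.2]{LWZZ}, under the same
hypotheses. The following decay exponents are improved:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccccc}
\text{derivative of }w&\p_1\p_2&\p_2^2&\p_1\p_2\p_3&\p_2^2\p_3&\p_1^2\p_3
&\p_1\p_3^2&\p_2\p_3^2&\p_3^3\\ \hline
\text{\cite{LWZZ}}&\frac{11}{12}&\frac{11}{12}&\frac{11}{12}&\frac{11}{12}
&\frac12&\frac54&\frac{11}6&\frac{23}{12}\\
\text{Theorem \ref{thm2}}&1&\frac32&\frac32&2&\frac78&\frac32&2&2
\end{array}
\]
The other exponents in that theorem coincide with ours. The case $m=4$ contains
\cite[Theorem 1.3]{LWZZ}, and general $m$ gives the $H^m$ estimate stated in
the remark following it.
\end{re}

Let us describe the proofs. In \cite{LWZZ} the linearized system is
diagonalized, its kernels are bounded in four frequency regions, and the
derivatives of $w$ are estimated one at a time by Duhamel's formula. We split
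the frequencies only at $|\xi_\nu|=1/\la$, where $\la\simeq\sqrt{1+t}$, and use
three observations.
\begin{enumerate}
\item Below this threshold it suffices to know that the linear flow is a
contraction at each frequency. The gain for $w_1$ comes from the inequality
$|\widehat{w_1}|\le|\xi_\nu||\widehat w|/|\xi|$, which expresses
incompressibility.
\item Above the threshold, the derivatives of order $m$ control all the others.
We estimate them by the energy method, which loses no derivative.
\item When $\na_\nu$ is measured in units of $1/\la$, the nonlinear terms take
only two forms, and one product inequality bounds both.
\end{enumerate}
This proof of Theorem \ref{thm2} does not use Theorem \ref{thm1}.

The tools are classical. Fourier splitting is due to Schonbek \cite{S}, and the
cross term that reveals the dissipation of $\p_2u$ is a compensating function
in the sense of Umeda--Kawashima--Shizuta \cite{UKS}. That incompressibility
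makes one component decay faster was found for the anisotropic Navier--Stokes
equations by Xu--Zhang \cite{XZ} and Fujii \cite{F}. For Theorem \ref{thm1} we
keep the key idea of \cite{LWZZ}, a cubic correction of the energy with weight
$b-\eta\p_2u$; see \cite{LQZ} for a related correction in another system. Our
contribution to that theorem is to replace the term-by-term analysis by one
identity and a few $L^2$ bounds.

Section \ref{sec2} collects the inequalities and the linear estimates.
Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and
\ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Anisotropic inequalities}
We start from the one-dimensional inequality
$\sup|v|^2\le2\|v\|_{L^2}\|v'\|_{L^2}$, which also holds for functions with
values in a Hilbert space. Estimates of the following kind are standard
(cf.\ \cite{WZ}).

\begin{lem}
Let $\{i,l\}=\{2,3\}$. Then
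\begin{align}
\int|\varphi\psi\chi|\,dx&\lesssim\|\varphi\|_{H^1}
\big(\|\psi\|\,\|\p_2\psi\|\,\|\chi\|\,\|\p_3\chi\|\big)^{1/2},\label{A1}\\
\|\psi\chi\|&\lesssim
\big(\|\psi\|_{H^1}\|\p_i\psi\|_{H^1}\|\chi\|\,\|\p_l\chi\|\big)^{1/2},\label{A2}\\
\|\varphi\psi\|_{H^2}&\lesssim\|\varphi\|_{H^2}
\big(\|\psi\|_{H^2}\|\p_3\psi\|_{H^2}\big)^{1/2}.\label{A3}
\end{align}
\end{lem}

\begin{proof}
Let $|\cdot|_2$ be the $L^2$ norm on a plane. On each plane $x_1={\rm const}$,
\[
|\psi\chi|_2^2\le\int\sup_{x_i}\psi^2\,dx_l\int\sup_{x_l}\chi^2\,dx_i
\le4|\psi|_2|\p_i\psi|_2|\chi|_2|\p_l\chi|_2 .
\]
Apply H\"older's inequality in $x_1$, taking the supremum of $|\varphi|_2$ for
\eqref{A1} and of $|\psi|_2|\p_i\psi|_2$ for \eqref{A2}. On each plane
$x_3={\rm const}$, Sobolev's inequality gives, for $|\beta|+|\gamma|\le2$,
\[
|\p^\beta\varphi\,\p^\gamma\psi|_2\lesssim
\|\p^\beta\varphi\|_{H^{2-|\beta|}(\R^2)}\|\p^\gamma\psi\|_{H^{2-|\gamma|}(\R^2)} .
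\]
Taking the $L^2$ norm in $x_3$ of the first factor and the supremum of the
second proves \eqref{A3}.
\end{proof}

For a parameter $\la\ge1$ define
\[
\|\varphi\|_{(s)}=\|(1-\la^2\Delta_\nu)^{s/2}\varphi\|,\qquad
\|\varphi\|_*=\|\varphi\|_{L^2_{x_1}L^1_{x_\nu}}+\la\|\varphi\| .
\]

\begin{lem}\label{prod}
If $r\ge1$ and $s\ge0$ are integers with $r+s\ge2$, then, uniformly in $\la$,
\[
\|\varphi\psi\|_*\lesssim
\|\varphi\|_{(r)}^{1/2}\|\p_1\varphi\|_{(r-1)}^{1/2}\|\psi\|_{(s)} .
\]
\end{lem}

\begin{proof}
The substitution $x_\nu=\la y$ produces a factor $\la^2$ on both sides, so we
may take $\la=1$. Since $H^{3/2}\subset L^\infty$ and $H^{1/2}\subset L^4$ in
two dimensions,
\[
\|\varphi\psi\|_{L^1(\R^2)}+\|\varphi\psi\|_{L^2(\R^2)}
\lesssim\|\varphi\|_{H^{r-1/2}(\R^2)}\|\psi\|_{H^s(\R^2)}
\]
for each $x_1$. Differentiating $\|\varphi\|^2_{H^{r-1/2}(\R^2)}$ in $x_1$
shows that it is at most $2\|\varphi\|_{(r)}\|\p_1\varphi\|_{(r-1)}$. Now take
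the $L^2$ norm in $x_1$.
\end{proof}

\subsection{Structure of the equations}\label{sec22}
For a pair $h=(f,g)$ of scalar or vector functions, set
\[
\cA h=(\mu\p_3^2f+\p_2g,\ \eta\Delta_\nu g+\p_2f),\qquad
\cT h=(u\cdot\na f-b\cdot\na g,\ u\cdot\na g-b\cdot\na f).
\]
Then $\ip{\cT h}{h}=0$, and \eqref{MHD} reads
\[
\p_tw=\cA w-N,\qquad N=\cT w+(\na p,0).
\]
Since $N$ is the Leray projection of $\cT w$, we have
\begin{equation}\label{leray}
|\widehat N|\le|\widehat{\cT w}|,\qquad|\widehat{\na p}|\le|\widehat{\cT w}| .
\end{equation}
With the commutator $\cC_\alpha=\p^\alpha\cT w-\cT\p^\alpha w$,
\begin{equation}\label{comm}
\ip{\p^\alpha N}{\p^\alpha w}=\ip{\cC_\alpha}{\p^\alpha w} .
\end{equation}

Below, an expression such as $(\na_\nu w)(\p_1w)$ stands for a product of one
component of each factor, and a \emph{sum} of such terms is a finite linear
combination with constant coefficients. By incompressibility,
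\begin{equation}\label{div}
\text{each component of $\na w_1$ is a sum of components of $\na_\nu w$.}
\end{equation}
In particular,
$-\Delta p=\sum_{i,l}(\p_iu_l\,\p_lu_i-\p_ib_l\,\p_lb_i)$ is a sum of terms
\begin{equation}\label{press}
(\na_\nu w)(\na_\nu w)\qquad\text{and}\qquad(\na_\nu w_1)(\p_1w).
\end{equation}

It suffices to prove a priori estimates for smooth solutions. Indeed, $\cT$ is
skew-symmetric and $\cA$ is dissipative, so the classical energy method
\cite[Chapter 3]{MB} applies. For $w_0\in\bigcap_nH^n$ it gives a solution in
$C^1([0,T^*);H^n)$ for all $n$, with $T^*=\infty$ unless $\|w\|_{H^3}$ becomes
unbounded. General data are mollified, which increases none of the norms in
\eqref{data}. Two solutions satisfy
\[
\frac d{dt}\|w-\tilde w\|^2\lesssim\|\na\tilde w\|_{L^\infty}\|w-\tilde w\|^2 .
\]
This gives uniqueness, and convergence of the smooth solutions in
$C([0,T];L^2)$. Their uniform bounds pass to the limit by weak lower
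semicontinuity.

\subsection{Tools for the decay estimates}
Let $\Lambda=(1-\Delta_\nu)^{1/2}$ and $S=(-\Delta_\nu)^{1/2}\Lambda^{-1}$.

\begin{lem}\label{lin}
If $h=(f,g)$ solves $\p_th=\cA h+F$, then
\begin{gather}
\frac12\frac d{dt}\|h\|^2+\mu\|\p_3f\|^2+\eta\|\na_\nu g\|^2=\ip Fh,\label{en}\\
-\frac d{dt}\ip{\p_2f}{g}+\frac12\|\p_2f\|^2
\le C\|\Lambda\na_\nu g\|^2+C\|F\|^2.\label{cross}
\end{gather}
Moreover, there is a quadratic functional $L$ with
$\frac12\|h\|^2\le L\le2\|h\|^2$ and
\begin{equation}\label{lyap}
L'+c\|Sh\|^2\le2\ip Fh+C\|\Lambda^{-1}F\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Integration by parts gives \eqref{en} and, with $F=(F^1,F^2)$,
\[
\frac d{dt}\ip{\p_2f}{g}=\|\p_2f\|^2-\|\p_2g\|^2
+\ip{\p_2f}{(\mu\p_3^2+\eta\Delta_\nu)g+F^2}-\ip{F^1}{\p_2g}.
\]
This implies \eqref{cross}. Put
$L=\|h\|^2-\kappa\ip{\p_2\Lambda^{-1}f}{\Lambda^{-1}g}$ with $\kappa>0$ small.
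Apply \eqref{en} to $h$ and \eqref{cross} to $\Lambda^{-1}h$. Then \eqref{lyap}
follows, because
$\|Sh\|^2\le\|\p_2\Lambda^{-1}f\|^2+\|\p_3f\|^2+\|\na_\nu g\|^2$.
\end{proof}

With $c$ as in \eqref{lyap}, fix from now on
\[
\la=\la(t)=(1+\delta t)^{1/2},\qquad\delta=\frac c{8(m+3)},
\]
and let $P=P(t)$ be the Fourier projection onto $\{|\xi_\nu|\le1/\la\}$.

\begin{lem}\label{split}
Let $0\le\gamma\le m+2$, $K\ge0$ and $R=K\la^{-\gamma}$. Suppose that
$\p_th=\cA h+F$ on $[0,T]$ and
\[
\|Ph\|\lesssim R,\qquad\|\Lambda^{-1}F\|\lesssim\la^{-1}R,\qquad
|\ip Fh|\lesssim\la^{-2}R\|h\|+\la^{-1}R\|Sh\| .
\]
Then $\|h(t)\|\lesssim(\|h(0)\|+K)\la^{-\gamma}$ on $[0,T]$.
\end{lem}

\begin{proof}
For $|\xi_\nu|\ge1/\la$ the symbol of $S^2$ is at least $1/(2\la^2)$. Hence
\begin{equation}\label{fs}
\|h\|^2\le CR^2+2\la^2\|Sh\|^2 .
\end{equation}
By the hypotheses, \eqref{fs} and Young's inequality, the right side of
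\eqref{lyap} is at most $\frac c2\|Sh\|^2+C\la^{-2}R^2$. Using \eqref{fs} again,
we get
\[
L'+\frac c8\la^{-2}L\le C\la^{-2}R^2 .
\]
With $n=m+3$, the choice of $\delta$ turns this into
$(\la^{2n}L)'\le CK^2\la^{2(n-\gamma)-2}$. Since $n-\gamma\ge1$, integration
gives $\la^{2n}L\le L(0)+CK^2\la^{2(n-\gamma)}$.
\end{proof}

\section{Global stability and proof of Theorem \ref{thm1}}\label{sec3}

In this section
\[
\cE=\|w\|_{H^3}\le1,\qquad
\cD=\|\p_3u\|_{H^3}+\|\na_\nu b\|_{H^3}+\|\p_2u\|_{H^2},
\]
and $z=(f,g)=(\p_1^3u,\p_1^3b)$. By \eqref{div} and Agmon's inequality
$\|w_1\|_{L^\infty}\lesssim\|\na w_1\|_{H^1}$,
\begin{equation}\label{good}
\|\na_\nu w\|_{H^2}+\|w_1\|_{W^{1,\infty}}+\|\p_3z\|+\|\p_2g\|\lesssim\cD .
\end{equation}

\subsection{A priori estimates (I): the nonlinear terms}

\begin{lem}
For $|\alpha|\le3$,
\begin{gather}
\|\cC_\alpha\|+\|N\|_{H^2}+\|\Delta p\|_{H^2}\lesssim\cE\cD,\qquad
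\|\Delta p\|_{H^2}\lesssim\cE^{1/2}\cD^{3/2},\label{n1}\\
\|\psi z\|\lesssim\cE\cD\qquad\text{for }\psi=w,\ \na w,\ \p_2\na b.\label{n2}
\end{gather}
Let $Q$ be the symmetric bilinear map on $\R^3$ with $Q(v,v)=v_2v-3|v|^2e_2$.
Then
\begin{equation}\label{n3}
\sum_{|\alpha|=3}\ip{\cC_\alpha}{\p^\alpha w}
=\int\p_2u\cdot Q(f,f)\,dx+O(\cE\cD^2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{div}, each term of $\cC_\alpha$ is the product of a derivative of
$\na_\nu w$ and a derivative of $\na w$, of total order at most two. Sobolev's
inequality gives $\|\cC_\alpha\|\lesssim\cE\cD$. For $|\alpha|\le2$ we also have
\[
\|\cT\p^\alpha w\|\lesssim\|w_1\|_{L^\infty}\|w\|_{H^3}
+\|w\|_{L^\infty}\|\na_\nu w\|_{H^2}\lesssim\cE\cD,
\]
so \eqref{leray} gives the bound for $N$. The two bounds for $\Delta p$ follow
from \eqref{press}, by the algebra property of $H^2$ and by \eqref{A3}. Each
$\psi$ in \eqref{n2} satisfies
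$\|\psi\|_{H^1}\|\p_2\psi\|_{H^1}\lesssim\cE\cD$, so \eqref{n2} follows from
\eqref{A2}.

We turn to \eqref{n3}. If $|\alpha|=3$ and $\p^\alpha\ne\p_1^3$, then
$\|\p^\alpha w\|\lesssim\cD$, and the contribution is $O(\cE\cD^2)$. If
$\p^\alpha=\p_1^3$, then by \eqref{div} the contribution is a sum of integrals
\[
\int(\p_1^{3-l}\na_\nu w)(\p_1^lw)\,z\,dx,\qquad l=1,2,3 .
\]
These are $O(\cE\cD^2)$ for $l=1$ by \eqref{n2}, and for $l=2$ by \eqref{A1}
with $\psi=\p_1^2w$. For $l=3$, \eqref{A1} with $\psi=g$ gives the same bound
whenever one of the last two factors is a component of $g$. What remains comes
from $u\cdot\na u$ and equals
\[
\int\big(f_2\p_2u+f_3\p_3u-3(\p_2u_2+\p_3u_3)f\big)\cdot f\,dx .
\]
After an integration by parts, the terms containing $\p_3u$ are bounded by
$C\|uf\|\,\|\p_3f\|\lesssim\cE\cD^2$. This proves \eqref{n3}.
\end{proof}

\subsection{A priori estimates (II): the corrected energy}
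Following \cite{LWZZ}, we use the weight $\theta=b-\eta\p_2u$. It satisfies
\begin{equation}\label{theta}
\|\theta\|_{H^2}\lesssim\cE,\qquad
\|\p_3\theta\|_{H^2}+\|\na_\nu\theta\|_{H^1}+\|B\cdot\na\theta\|_{H^1}\lesssim\cD,
\qquad\|\theta z\|\lesssim\cE\cD .
\end{equation}
Here the term $b_1\p_1\theta$ of $B\cdot\na\theta$ is bounded by means of
\eqref{good}, and the last estimate is \eqref{n2}.

\begin{lem}\label{corr}
Let $\rho=Q(f,f)+Q(g,g)$ and $J=\int\theta\cdot\rho\,dx$. Then
$|J|\lesssim\cE^3$ and
\[
J'=\int\p_2u\cdot Q(f,f)\,dx+O(\cE\cD^2).
\]
\end{lem}

\begin{proof}
The bound for $J$ follows from $\|\theta\|_{L^\infty}\lesssim\cE$. With
$D_t=\p_t+u\cdot\na$, we have
$J'=\int D_t\theta\cdot\rho\,dx+\int\theta\cdot D_t\rho\,dx$.

\smallskip\noindent\textbf{Step I. The integral of $D_t\theta\cdot\rho$.}
When $D_t\theta$ is computed from \eqref{MHD}, the terms $\eta\p_2^2b$ cancel,
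and
\begin{gather*}
D_t\theta=\p_2u+\eta\p_3^2(b-\mu\p_2u)+\eta\p_2\na p+r,\\
r=b\cdot\na u+\eta\p_2u\cdot\na u-\eta\p_2(b\cdot\na b).
\end{gather*}
The first term gives $\int\p_2u\cdot Q(f,f)\,dx$, together with
$\int\p_2u\cdot Q(g,g)\,dx$, which is $O(\cE\cD^2)$ by \eqref{A1}. After an
integration by parts, the second contributes at most
\[
C\|\p_3(b-\mu\p_2u)\|_{L^\infty}\|z\|\,\|\p_3z\|\lesssim\cE\cD^2 .
\]
By \eqref{A2} and the second bound in \eqref{n1}, the third contributes at most
\[
C\|z\|\,\|(\p_2\na p)z\|\lesssim\cE\,\|\Delta p\|_{H^2}(\cE\cD)^{1/2}
\lesssim\cE^2\cD^2 .
\]
Finally, $r$ is a sum of products of two factors from the list in \eqref{n2}.
Hence $\int|r||z|^2\,dx\lesssim\cE^2\cD^2$.

\smallskip\noindent\textbf{Step II. The integral of $\theta\cdot D_t\rho$.}
Applying $\p_1^3$ to \eqref{MHD} gives
\[
D_tf=B\cdot\na g+\mu\p_3^2f+G^1,\qquad D_tg=B\cdot\na f+\eta\Delta_\nu g+G^2 ,
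\]
where $G=-\cC_{(3,0,0)}-(\na\p_1^3p,0)$. By \eqref{n1}, $\|G\|\lesssim\cE\cD$.
Since $Q$ is symmetric,
\[
\tfrac12D_t\rho=B\cdot\na Q(f,g)+\mu Q(f,\p_3^2f)+\eta Q(g,\Delta_\nu g)
+Q(f,G^1)+Q(g,G^2).
\]
Integrating by parts once in the first three terms, we obtain
\begin{align*}
\Big|\int\theta\cdot D_t\rho\,dx\Big|\lesssim{}&
\int|B\cdot\na\theta||g||f|\,dx+\|(\p_2\theta)g\|\,\|\p_2g\|
+\|\p_3\theta\|_{L^\infty}\|z\|\,\|\p_3z\|\\
&+\|\theta\|_{L^\infty}\big(\|\p_3z\|^2+\|\p_2g\|^2\big)+\|\theta z\|\,\|G\| .
\end{align*}
Each term is $O(\cE\cD^2)$ by \eqref{good} and \eqref{theta}. For the first we
use \eqref{A1}, and for the second \eqref{A2} with $(i,l)=(3,2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
For a small constant $\kappa>0$, set
\[
\mathcal F=\frac12\|w\|^2+\frac12\sum_{|\alpha|=3}\|\p^\alpha w\|^2+J
-\kappa\ip{\p_2(1-\Delta)u}{(1-\Delta)b}.
\]
Apply \eqref{en} to $w$ and to $\p^\alpha w$, $|\alpha|=3$, and apply
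\eqref{cross} to $(1-\Delta)w$. By \eqref{comm}, \eqref{n3} and
Lemma \ref{corr}, the integrals of $\p_2u\cdot Q(f,f)$ cancel. Using \eqref{n1}
for the forcing term in \eqref{cross}, we find
\[
\mathcal F'+c\,\cD^2\le C\cE\cD^2 .
\]
As long as $\cE$ is small, $\mathcal F\simeq\cE^2$ and
$\mathcal F'+\frac c2\cD^2\le0$. For small $\ep_0$, a continuity argument gives
\eqref{stab}, and Section \ref{sec22} completes the proof.\qed

\section{Decay rates and proof of Theorem \ref{thm2}}\label{sec4}

Assume \eqref{data}. We use two lists of exponents:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&k\le m-2&k=m-1&k=m\\ \hline
a_k&1&3/4&0\\
q_k&19/8&7/4&11/8
\end{array}
\]
Note that $q_k\ge1+a_k$. The bootstrap norm is
\[
M=M(T)=\sup_{0\le t\le T}\Big(\la^{3/2}\|w_1\|_{(m)}
+\sum_{k=0}^m\la^{a_k}\|\p_1^kw\|_{(m-k)}\Big).
\]
Since $\la^2\simeq1+t$, the estimates of Theorem \ref{thm2} amount to
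$M\lesssim\ep$. We fix $T<T^*$, put $K=\ep+M^2$, and prove that $M\lesssim K$.

\subsection{Estimates of nonlinear terms}
Write $Z=\la\na_\nu$. For $k+j\le m$, a \emph{$(k,j)$-term} is a product of one
of the forms
\begin{align*}
&\text{(I)}&&\la^{-1}(Z^{j_1}\p_1^{k_1}w)(Z^{j_2}\p_1^{k_2}w),
 &&k_1+k_2=k,\quad j_1+j_2=j+1,\\
&\text{(II)}&&(Z^{j_1}w_1)(Z^{j_2}\p_1^{k+1}w),&&j_1+j_2=j,
\end{align*}
in which neither factor carries more than $m$ derivatives.

Let $\alpha=(k,\alpha_2,\alpha_3)$ and $j=\alpha_2+\alpha_3$. Then
\begin{equation}\label{terms}
\la^j\p^\alpha\cT w\ \ (|\alpha|\le m-1)\quad\text{and}\quad
\la^j\cC_\alpha\ \ (|\alpha|=m)\quad\text{are sums of $(k,j)$-terms.}
\end{equation}
Indeed, $\cT w$ is a sum of products $(w)(\na_\nu w)$ and $(w_1)(\p_1w)$. By
Leibniz's rule the former give type (I). The latter give type (II) if no $\p_1$
falls on $w_1$, and otherwise type (I), by \eqref{div}.

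\begin{lem}\label{nonlin}
Every $(k,j)$-term $X$ satisfies $\|X\|_*\lesssim M^2\la^{-q_k}$. If $k=0$,
then $\|X\|_*\lesssim M^2\la^{-5/2}$, unless $X$ is of type {\rm(II)} with
$j_1=m$.
\end{lem}

\begin{proof}
We apply Lemma \ref{prod}, choosing $r$ and $s$ to be $m$ minus the number of
derivatives carried by $\varphi$ and $\psi$, respectively. The two factors carry
at most $m+1$ derivatives in all, so $r+s\ge m-1\ge2$. In each case we obtain
$\|X\|_*\lesssim M^2\la^{-q}$, and it remains to compute $q$.

\smallskip\noindent\textbf{Case 1. Type (I).}
By symmetry we may assume that the first factor carries at most
$(m+1)/2\le m-1$ derivatives. Taking it as $\varphi$ gives
\[
q=1+\tfrac12(a_{k_1}+a_{k_1+1})+a_{k_2}.
\]
Since $k_1\le m-1$, we always have $q\ge11/8$. If $k\le m-1$, then either
$k_1\le m-2$ and $q\ge1+\frac78+\frac34$, or $(k_1,k_2)=(m-1,0)$ and $q=19/8$.
If $k=0$, then $q=3$.

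\smallskip\noindent\textbf{Case 2. Type (II) with $j_1\le m-1$.}
Here $k\le m-1$. Take $\varphi=Z^{j_1}w_1$. We have
$\|w_1\|_{(m)}\le M\la^{-3/2}$, while by \eqref{div}
\[
\|\p_1w_1\|_{(m-1)}\lesssim\la^{-1}\|w\|_{(m)}\le M\la^{-2}.
\]
Thus $q=\frac74+a_{k+1}$. This equals $7/4$ for $k=m-1$ and is at least $5/2$
for $k\le m-2$.

\smallskip\noindent\textbf{Case 3. Type (II) with $j_1=m$.}
Here $k=j_2=0$. Taking $\varphi=\p_1w$ gives
$q=\frac12(a_1+a_2)+\frac32\ge19/8$.
\end{proof}

\subsection{The low frequencies}

\begin{lem}\label{low}
For $k\le m-1$ and $t\le T$,
\[
\|P\p_1^kw\|\lesssim K\la^{-a_k},\qquad\|Pw_1\|\lesssim K\la^{-3/2}.
\]
\end{lem}

\begin{proof}
The symbol of $\cA$ is the sum of a nonpositive diagonal matrix and a
skew-Hermitian matrix, so it generates contractions. Hence, by \eqref{leray},
\begin{equation}\label{pt}
|\widehat w(t,\xi)|\le|\widehat{w_0}(\xi)|
+\int_0^t|\widehat{\cT w}(\tau,\xi)|\,d\tau .
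\end{equation}
Plancherel's theorem in $x_1$ gives
$\sup_{\xi_\nu}\|\widehat\varphi\|_{L^2_{\xi_1}}
\lesssim\|\varphi\|_{L^2_{x_1}L^1_{x_\nu}}$. By \eqref{pt}, \eqref{terms} and
Lemma \ref{nonlin},
\[
\sup_{\xi_\nu}\|\xi_1^k\widehat w\|_{L^2_{\xi_1}}
\lesssim\ep+M^2\int_0^t\la(\tau)^{-q_k}\,d\tau\lesssim K\la^{1-a_k}.
\]
The disc $\{|\xi_\nu|\le1/\la\}$ has area $\pi\la^{-2}$, so the first estimate
follows.

Next,
\[
\|\cT w\|_{L^1}\lesssim\|w_1\|\,\|\p_1w\|+\|w\|\,\|\na_\nu w\|
\lesssim M^2\la^{-5/2}
\]
is integrable in time, and \eqref{pt} gives $|\widehat w|\lesssim K$. The
vectors $\widehat u$ and $\widehat b$ are orthogonal to $\xi$, and the
projection of $e_1$ onto $\xi^\perp$ has length $|\xi_\nu|/|\xi|$. Therefore
$|\widehat{w_1}|\le|\xi_\nu||\widehat w|/|\xi|$, and
\[
\|Pw_1\|^2\lesssim K^2\int_{|\xi_\nu|\le1/\la}\int_\R
\frac{|\xi_\nu|^2}{\xi_1^2+|\xi_\nu|^2}\,d\xi_1\,d\xi_\nu
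=\pi K^2\int_{|\xi_\nu|\le1/\la}|\xi_\nu|\,d\xi_\nu\lesssim K^2\la^{-3}.
\qedhere
\]
\end{proof}

\subsection{Decay rates of $(u,b)$}
Let $|\alpha|=m$, with $k$ and $j=m-k$ as above. The pair $h=\p^\alpha w$ solves
$\p_th=\cA h+F$ with $F=-\p^\alpha N$. By \eqref{comm}, \eqref{terms} and
Lemma \ref{nonlin},
\begin{equation}\label{top1}
|\ip Fh|\le\|\cC_\alpha\|\,\|h\|\lesssim M^2\la^{-j-1-q_k}\|h\| .
\end{equation}

If $k=m$, the factor $\la^{-1-q_m}=\la^{-19/8}$ is integrable in time. Then
\eqref{en} gives $\|\p_1^mw\|\lesssim K$.

If $k\le m-1$, let $\p^{\alpha'}$ be obtained from $\p^\alpha$ by removing one
factor $\p_2$ or $\p_3$. By \eqref{leray}, \eqref{terms} and Lemma \ref{nonlin},
\begin{equation}\label{top2}
\|\Lambda^{-1}F\|\le\|\p^{\alpha'}\cT w\|\lesssim M^2\la^{-j-q_k}.
\end{equation}
Lemma \ref{low} gives $\|Ph\|\le\la^{-j}\|P\p_1^kw\|\lesssim K\la^{-j-a_k}$.
Since $q_k\ge1+a_k$, this bound, \eqref{top1} and \eqref{top2} are the
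hypotheses of Lemma \ref{split} with $\gamma=j+a_k$. We conclude that
\begin{equation}\label{topw}
\la^{m-k}\|\na_\nu^{m-k}\p_1^kw\|\lesssim K\la^{-a_k},\qquad0\le k\le m .
\end{equation}

\subsection{Enhanced decay rates of $(u_1,b_1)$}
Now let $|\alpha|=m$ and $k=0$, and define $\alpha'$ as before. The pair
$h=\p^\alpha w_1$ solves $\p_th=\cA h+F$ with
$F=-\p^\alpha\big(\cT w_1+(\p_1p,0)\big)$. We verify the hypotheses of
Lemma \ref{split} with $R=K\la^{-m-3/2}$.

Lemma \ref{low} gives $\|Ph\|\lesssim R$. The second bound of
Lemma \ref{nonlin} applies to all $(0,m-1)$-terms, so
\begin{equation}\label{w1a}
\|\Lambda^{-1}F\|\le\|\p^{\alpha'}\cT w\|\lesssim M^2\la^{-m-5/2}\le\la^{-1}R .
\end{equation}
It remains to bound
\[
\ip Fh=-\ip{[\p^\alpha,\cT]w_1}{h}-\ip{\p^\alpha\p_1p}{\p^\alpha u_1}.
\]
By \eqref{div}, $\la^m[\p^\alpha,\cT]w_1$ is a sum of $(0,m)$-terms of type (I)
only. Hence
\[
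\|[\p^\alpha,\cT]w_1\|\lesssim M^2\la^{-m-7/2}\le\la^{-2}R .
\]
The symbol of $S^{-1}\p^\alpha\p_1$ is at most $|\xi^{\alpha'}|(|\xi|+|\xi|^2)$
in modulus, so
\[
|\ip{\p^\alpha\p_1p}{\p^\alpha u_1}|
\le\big(\|\p^{\alpha'}\na p\|+\|\p^{\alpha'}\Delta p\|\big)\|Sh\| .
\]
By \eqref{leray} and \eqref{w1a}, $\|\p^{\alpha'}\na p\|\lesssim\la^{-1}R$. By
\eqref{press}, $\la^m\p^{\alpha'}\Delta p$ is a sum of $(0,m)$-terms, so
\[
\|\p^{\alpha'}\Delta p\|\lesssim M^2\la^{-m-1-19/8}\le\la^{-1}R .
\]
Thus Lemma \ref{split} applies and yields
\begin{equation}\label{topw1}
\la^m\|\na_\nu^mw_1\|\lesssim K\la^{-3/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Plancherel's theorem gives
\[
\|\varphi\|_{(n)}\lesssim\|P\varphi\|+\la^n\|\na_\nu^n\varphi\|,
\qquad 1\le n\le m .
\]
Lemma \ref{low}, \eqref{topw} and \eqref{topw1} therefore imply
\[
M(T)\le C\ep+CM(T)^2,\qquad T<T^* .
\]
The function $M(T)$ is continuous, and $M(0)\lesssim\ep$. If $\ep_0$ is small,
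it follows that $M(T)\lesssim\ep$ for all $T<T^*$. In particular
$\|w\|_{H^m}\lesssim\ep$, so $T^*=\infty$. The estimates \eqref{d1}--\eqref{d3}
follow from the definition of $M$, and they extend to general data by
Section \ref{sec22}.
\end{proof}

\end{document}
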